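# When do noisy data suffice for stabilization? A dimension-free criterion and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the data sets, corrupted by Gaussian process noise, from which an unknown linear system can be stabilized with high probability. The criterion is the value of one linear quadratic problem whose stage cost is the inverse of the data Gram matrix. If this value is small, the associated static gain works. If it is large, no linear time-invariant controller of any order works. The statement allows an arbitrarily small slack in the decay rate, and its constants depend only on that slack. In the high-confidence limit we obtain an exact convex criterion. We also prove a prior-free sample complexity lower bound for every system and every adaptive experiment. All three results follow from a two-sided, nonasymptotic theorem on the spectral radius of $\mathcal A+\mathcal HG\mathcal R$, where $G$ is Gaussian and the other matrices are arbitrary.

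## 1. Introduction

Van Waarde, Eising, Trentelman and Camlibel [1] asked which data are informative enough for control, whether or not they identify the system. For exact input/state data they found the answer: some stabilizing feedback must keep the state-input vector in the span of the data [1, Lemma 15 and Theorem 16]. They left disturbances for future work. The best results known for noisy data are of three kinds.

* **Bounded noise.** The matrix S-lemma [2, 3] and Petersen's lemma [4] give exact tests for *quadratic* stabilization, in which all consistent systems share one Lyapunov function. This requirement is conservative [5], and it remains the working criterion in recent studies such as [6].
* **Gaussian noise.** One forms a confidence or credibility ellipsoid and stabilizes all of it [3, §5.4], [7–9]. This gives sufficient conditions only.
* **Lower bounds.** Exponential sample complexity is known for specially constructed families and static gains [10, 11]; see [12] for dynamic feedback in the related co-stabilization problem. Lower bounds for general systems, such as [13, 14], concern identification error or quadratic cost.

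To my knowledge, no matching necessary and sufficient condition was known for stabilization itself under stochastic noise. This paper proves one. It assumes no common Lyapunov function, no bound on the controller order, no controllability and no bound on the system matrices.

The underlying random matrix problem has a history of its own. A Frobenius norm condition for the limiting bulk spectrum of $\mathcal A+\mathcal HG\mathcal R$ was derived by diagrammatic methods in [15]. Rigorous asymptotic results on outliers of additively deformed i.i.d. matrices are in [16]. Here the matrices depend on a controller of unrestricted order, so we need finite-size bounds in both directions that hold for all matrices.

**Notation.** We write $\operatorname{spr}$ for spectral radius, $\|\cdot\|$ for operator norm and $\|\cdot\|_F$ for Frobenius norm. The matrix $G$ has independent real $N(0,1)$ entries. The independent matrix $Z$ has independent standard complex Gaussian entries, with $\mathbb E|Z_{ij}|^2=1$. The letters $c,C$ denote positive universal constants that may change between occurrences. Throughout, $\rho>0$ and $0<\varepsilon\le 1/2$.

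## 2. Results

### 2.1 Setting

Let $\Theta=[A\ B]\in\mathbb R^{n\times d}$, where $d=n+m$. We observe
$$x_t^+=\Theta z_t+H\omega_t,\qquad z_t=(x_t,u_t),\qquad t=1,\dots,T.$$
The $\omega_t$ are independent $N(0,I)$ vectors, and $H$ is known and invertible. The regressors $z_t$ may be chosen by any causal, possibly randomized rule. This includes single trajectories, resets and closed-loop experiments.

Under the conjugate prior $\Theta=\Theta_0+HG\Lambda^{-1/2}$, the posterior is the law of
$$\Theta=\hat\Theta+HGS^{-1/2},\tag{1}$$
where $S=\Lambda+\sum z_tz_t^\top$ and $\hat\Theta=[\hat A\ \hat B]=(\Theta_0\Lambda+\sum x_t^+z_t^\top)S^{-1}$. The flat prior $\Lambda=0$ is allowed if $S\succ0$.

Theorems 1 and 2 use only (1), with $H$ an arbitrary real $n\times p$ matrix. They therefore also cover input/output data from ARX models of known lag, with the past inputs and outputs as state.

A *controller* is a real linear time-invariant system of any finite order,
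$$\xi_{t+1}=A_c\xi_t+B_cx_t,\qquad u_t=C_c\xi_t+D_cx_t.$$
It *achieves rate $\rho$* if the closed-loop matrix has spectral radius less than $\rho$. Stabilization is the case $\rho=1$.

**Definition.** The data are *$(\rho,\delta)$-informative* if some controller achieves rate $\rho$ with probability at least $1-\delta$ under (1). Let $\delta^*(\rho)$ be the infimum of such $\delta$.

### 2.2 A Riccati test

If $(\hat A/r,\hat B/r)$ is stabilizable, define $P_r$ by
$$x^\top P_rx=\min\Big\{\sum_{t\ge0}r^{-2t-2}\,z_t^\top S^{-1}z_t:\ x_0=x,\ x_{t+1}=\hat\Theta z_t\Big\}.\tag{2}$$
This is a standard linear quadratic problem, solved by one Riccati equation. The minimum is attained by a static gain $K_r$ with $\operatorname{spr}(\hat A+\hat BK_r)<r$. Put
$$V_r=H^\top P_rH,\qquad \mathcal I_r(\delta)=\operatorname{tr}V_r+\|V_r\|\log(1/\delta).$$
If the pair is not stabilizable, set $\operatorname{tr}V_r=\|V_r\|=\infty$.

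**Theorem 1 (informativity of noisy data).** *Let $0<\delta\le c\varepsilon^3$.*

*(a) If $\mathcal I_{e^{-\varepsilon}\rho}(\delta)\le c\varepsilon^2$, the data are $(\rho,\delta)$-informative, and the static gain $K_{e^{-\varepsilon}\rho}$ works.*

*(b) If the data are $(\rho,\delta)$-informative, then $\mathcal I_{e^{\varepsilon}\rho}(\delta)\le C\varepsilon^{-3}$.*

Multiplying $S$ by a scalar divides $\mathcal I_r$ by that scalar. For a fixed slack $\varepsilon$, the theorem thus determines the required amount of information up to a constant factor, uniformly over all dimensions and all data.

When $\Lambda=0$, the cost $z^\top S^{-1}z$ is the least squared norm of a coefficient vector that represents $z$ as a combination of the recorded regressors. The condition of [1] says that this cost is *finite* along stabilized trajectories. Theorem 1 says that with noise it must be *small*. The same cost is used as a regularizer in data-driven LQR [17, 18].

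### 2.3 The sharp threshold

For a fixed controller, the closed-loop matrix under (1) is $\mathcal A(G)$, where
$$\mathcal A(X)=\mathcal A+\mathcal HX\mathcal R,\qquad \mathcal H=\begin{bmatrix}H\\0\end{bmatrix},\qquad \mathcal R=S^{-1/2}\begin{bmatrix}I&0\\D_c&C_c\end{bmatrix},$$
and $\mathcal A$ is the closed-loop matrix for $\hat\Theta$. For any triple $(\mathcal A,\mathcal H,\mathcal R)$ and any $r>\operatorname{spr}\mathcal A$, define
$$M(\zeta)=\mathcal R(\zeta I-\mathcal A)^{-1}\mathcal H,\qquad \alpha(r)=\max_{|\zeta|=r}\|M(\zeta)\|_F,\qquad \beta(r)=\max_{|\zeta|=r}\|M(\zeta)\|.$$
Set $\alpha(r)=\beta(r)=\infty$ if $r\le\operatorname{spr}\mathcal A$. Finally let
$$\gamma(r,L)=\inf_{\text{controllers}}\big(\alpha(r)^2+L\beta(r)^2\big).$$

This infimum is a convex program. Indeed $M=S^{-1/2}\Phi H$, where $\Phi$ ranges over the strictly proper real rational matrices with poles in $|\zeta|<r$ that satisfy $[\zeta I-\hat A,\ -\hat B]\,\Phi=I$; see [19].

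**Theorem 2 (exact criterion).** *Consider any sequence of data sets, indexed by $j$, whose dimensions may vary arbitrarily. The following are equivalent:*

*(i) $\delta_j^*(r)\to0$ for every $r>\rho$;*

*(ii) $\limsup_j\gamma_j(r,L)\le1$ for every $r>\rho$ and every $L\ge0$.*

**Example.** Let $\hat A=aI_n$ with $a\ne0$, $\hat B=H=I_n$ and $S=\tau nI$, and let $n\to\infty$. If $\tau>1+a^2$, stabilization is possible with probability tending to one. If $\tau<1+a^2$, the failure probability is bounded away from zero, uniformly over all controllers. This is verified in Section 6.

### 2.4 Sample complexity without a prior

Now fix a deterministic system $\Theta$ and a matrix $\Gamma\succ0$. Define $V_r$ by (2) with $(\Theta,\Gamma)$ in place of $(\hat\Theta,S)$, and let
$$\mathcal U=\{\Theta+HX\Gamma^{-1/2}:\ \|X\|_F^2\le\log(1/\delta)\}.$$
A *learner* runs an experiment and returns a controller. It is *successful on $\mathcal U$* if, whenever the true system lies in $\mathcal U$, its controller achieves rate $\rho$ with probability at least $1-\delta$.

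**Theorem 3.** *Let $0<\delta\le c\varepsilon^6$.*

*(a) Suppose a learner, possibly adaptive and randomized, is successful on $\mathcal U$ and satisfies $\mathbb E_\Theta\sum z_tz_t^\top\preceq\Gamma$. Then*
$$\|V_{e^\varepsilon\rho}\|\log(1/\delta)\le C\varepsilon^{-6}.$$

*(b) Suppose the regressors are fixed in advance, $\sum z_tz_t^\top=\Gamma$, and*
$$\|V_{e^{-\varepsilon}\rho}\|\,\big(d+\log(1/\delta)\big)\le c\varepsilon^2.$$
*Then the gain $K_{e^{-\varepsilon/2}\rho}$ computed from $\Gamma$ and the least-squares estimate is successful on $\mathcal U$.*

Part (b) is a small-gain argument in the style of [7]. It shows that, up to the slack, (a) is tight for every system within a constant factor when $\log(1/\delta)\ge d$, and always within a factor of order $d$.

### 2.5 The random matrix theorem

**Theorem 4.** *There is a universal $c_0\in(0,1)$ such that the following holds for all real $\mathcal A,\mathcal H,\mathcal R$ of compatible sizes and all $0<\delta\le c_0\varepsilon^3$.*

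*(a) If $\alpha(e^{-\varepsilon}\rho)^2+C\varepsilon^{-1}\log(1/\delta)\,\beta(e^{-\varepsilon}\rho)^2\le1$, then $\mathbb P(\operatorname{spr}\mathcal A(G)\ge\rho)\le\delta$.*

*(b) If $\mathbb P(\operatorname{spr}\mathcal A(G)\ge\rho)\le\delta$, then $\operatorname{spr}\mathcal A<e^\varepsilon\rho$, and*
$$\beta(e^\varepsilon\rho)^2\le\frac{C}{\varepsilon^2\log(1/\delta)},\qquad \alpha(e^\varepsilon\rho)\le1+C\beta(e^\varepsilon\rho)\sqrt{\frac{\log(1/\varepsilon)}{\varepsilon}}.$$

Sections 3–5 prove this theorem. Dividing $\mathcal A$ and $\mathcal H$ by $\rho$, we may take $\rho=1$. Let $G$ be $p\times q$, and put
$$N(w)=M(1/w)=w\mathcal R(I-w\mathcal A)^{-1}\mathcal H.$$
Then $N(0)=0$, and whenever $I-w\mathcal A$ is invertible,
$$\det(I-w\mathcal A(X))=\det(I-w\mathcal A)\,\det(I-XN(w)).\tag{3}$$
By the Schwarz lemma, $r\alpha(r)$ and $r\beta(r)$ are nonincreasing in $r$.

## 3. Sufficiency

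For a square matrix $Y$, define $e_k(Y)$ and $h_k(Y)$ by
$$\det(I-tY)=\sum_k(-t)^ke_k(Y),\qquad \det(I-tY)^{-1}=\sum_kt^kh_k(Y).$$
For a constant matrix $M\in\mathbb C^{q\times p}$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, put
$$\Pi(y)=\prod_i(1+y\sigma_i^2),\qquad \Psi(v;M)=\sum_kk!\,v^ke_k(M^*M)=\int_0^\infty e^{-y}\,\Pi(vy)\,dy.$$
The first lemma uses orthogonality of minors, as in [20].

**Lemma 5.** *If $\Xi$ has independent centered entries with $\mathbb E|\Xi_{ij}|^2=v$, then*
$$\mathbb E|\det(I-\Xi M)|^2=\Psi(v;M),\qquad \mathbb E|e_k(\Xi M)|^2\le(v\|M\|_F^2)^k.$$

*Proof.* By Cauchy–Binet, $e_k(\Xi M)=\sum_{|I|=|J|=k}\det\Xi_{I,J}\det M_{J,I}$. Distinct square-free monomials in the entries of $\Xi$ are orthogonal. So all minors of $\Xi$ are orthogonal, and those of order $k$ have second moment $k!\,v^k$. Finally, $\sum|\det M_{J,I}|^2=e_k(M^*M)\le\|M\|_F^{2k}/k!$. ∎

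**Lemma 6.** $\ \mathbb E|h_k(GM)|^2\le(k+1)\big(\|M\|_F^2+k\|M\|^2\big)^k$.

*Proof.* Assume $M\ne0$ and put $\nu=\|M\|_F^2/\|M\|^2$. Since $h_k(Y)$ is the trace of $Y$ on the $k$th symmetric power,
$$|h_k(GM)|^2=\frac1{k!^2}\sum_{\sigma\in\mathfrak S_k\times\mathfrak S_k}\ \sum_{i,j}\ \prod_{l=1}^{2k}G_{i_lj_l}M^{(l)}_{j_l\,i_{\sigma(l)}}.$$
Here $M^{(l)}=M$ for $l\le k$, and $M^{(l)}=\overline M$ for $l>k$.

Wick's formula expresses the expectation as a sum over pairings $\pi$ of $\{1,\dots,2k\}$. For given $\sigma$ and $\pi$, the factors $M^{(l)}$ share their row indices according to $\pi$ and their column indices according to $\sigma^{-1}\pi$. The union of these two pairings consists of cycles; let $\ell(\pi,\sigma^{-1}\pi)$ be their number.

A cycle of length $2s$ contributes the trace of a product of $2s$ matrices, each equal to $M$, $\overline M$, $M^\top$ or $M^*$. This trace has modulus at most $\|M\|_F^2\|M\|^{2s-2}=\nu\|M\|^{2s}$. Therefore
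$$\mathbb E|h_k(GM)|^2\le\frac{\|M\|^{2k}}{k!^2}\sum_\pi\sum_\sigma\nu^{\ell(\pi,\sigma^{-1}\pi)}\le\frac{\|M\|^{2k}}{k!^2}\sum_\pi|\mathrm{Stab}(\pi)|\sum_{\pi'}\nu^{\ell(\pi,\pi')},$$
with stabilizers taken in $\mathfrak S_k\times\mathfrak S_k$.

The innermost sum equals $\nu(\nu+2)\cdots(\nu+2k-2)$. This follows by induction: $\pi'$ matches a given point either to its $\pi$-partner, closing a cycle, or to one of $2k-2$ other points. By the AM–GM inequality the product is at most $(\nu+k)^k$.

Also, $\sum_\pi|\mathrm{Stab}(\pi)|$ equals $k!^2$ times the number of orbits of pairings. An orbit is determined by the number of pairs joining the two halves, so there are at most $k+1$ orbits. ∎

**Proof of Theorem 4(a).** Let $s=e^{-\varepsilon/2}$, and let $L\ge1$ be an integer with $\alpha(e^{-\varepsilon})^2+L\beta(e^{-\varepsilon})^2\le1$. On $|w|=1/s$ we then have $\|N(w)\|_F^2+L\|N(w)\|^2\le s^2$. Consider the holomorphic function
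$$Q(w)=1-\det(I-GN(w))\sum_{k<L}h_k(GN(w)).$$
The terms of total degree less than $L$ cancel, so
$$Q(w)=-\sum_{k<L}\ \sum_{j\ge L-k}(-1)^je_j(GN(w))\,h_k(GN(w)).$$
Cauchy–Schwarz and Lemmas 5 and 6 give $\mathbb E|Q(w)|\le L^{3/2}s^L/(1-s)$ on $|w|=1/s$.

If $\operatorname{spr}\mathcal A(G)\ge1$, then by (3) we have $Q(w)=1$ at some point with $|w|\le1$. By Poisson's formula, the mean of $|Q|$ on $|w|=1/s$ is then at least $(1-s)/2$. Markov's inequality yields
$$\mathbb P(\operatorname{spr}\mathcal A(G)\ge1)\le\frac{2L^{3/2}s^L}{(1-s)^2}\le C\varepsilon^{-7/2}e^{-\varepsilon L/4}.$$
Since $\delta\le\varepsilon^3$, this is at most $\delta$ once $L\ge C\varepsilon^{-1}\log(1/\delta)$. ∎

## 4. Necessity: the nominal system and the operator norm

The set of $X$ for which $\mathcal A(X)$ is stable need not be convex, and a high-dimensional Gaussian has almost no mass near its mean. So even the approximate stability of $\mathcal A$ needs proof.

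**Lemma 7.** *Let $X_\theta=X_0+X_1\cos\theta+X_2\sin\theta$ with random real matrices $X_i$. Suppose $\mathbb P(\operatorname{spr}\mathcal A(X_\theta)>r)\le\delta$ for every real $\theta$. Let $0<\eta\le1$. With probability at least $1-2\pi\delta/\eta$,*
$$\operatorname{spr}\mathcal A(X_\theta)\le re^{4\eta+|\operatorname{Im}\theta|}\qquad\text{for all }\theta\in\mathbb C.$$

*Proof.* We use the trigonometric Remez inequality [21, Theorem 5.1.2]. It states that if a real trigonometric polynomial of degree at most $k$ has modulus at most $1$ outside a subset of $[0,2\pi)$ of measure at most $\eta\le\pi/2$, then its modulus is at most $e^{4k\eta}$ on $\mathbb R$. By the maximum principle, its modulus is then at most $e^{k(4\eta+|\operatorname{Im}\theta|)}$ on $\mathbb C$.

By Markov's inequality, with the stated probability the set of $\theta\in[0,2\pi)$ with $\operatorname{spr}\mathcal A(X_\theta)>r$ has measure at most $\eta$. Outside this set, the trigonometric polynomial $\operatorname{tr}\mathcal A(X_\theta)^k$ has modulus at most $r^k\dim\mathcal A$. Apply the inequality for each $k$, and use $\operatorname{spr}Y=\limsup_k|\operatorname{tr}Y^k|^{1/k}$. ∎

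**Lemma 8.** *If $0<\eta\le1$ and $\mathbb P(\operatorname{spr}\mathcal A(G)>1)<(\eta/2\pi)^2$, then $\operatorname{spr}\mathcal A\le e^{8\eta}$.*

*Proof.* We first show how to remove one row. Let $X$ be a random real matrix in which one row, $g$, is standard Gaussian and independent of the others. Let $X^\circ$ be $X$ with this row set to zero. We claim that
$$\mathbb P\big(\operatorname{spr}\mathcal A(X^\circ)>re^{4\eta}\big)\le\frac{2\pi}\eta\,\mathbb P\big(\operatorname{spr}\mathcal A(X)>r\big).\tag{4}$$

Form $X_\theta$ by replacing $g$ with $g\cos\theta+g'\sin\theta$, where $g'$ is an independent copy. Work on the event of Lemma 7, and fix $|w|<(re^{4\eta})^{-1}$. The loop $\theta\mapsto\det(I-w\mathcal A(X_\theta))$ avoids zero. Shrinking $w$ to $0$ shows that its winding number is zero.

The determinant is affine in a single row of $X$. So the loop has the form $D_0+D_1\cos\theta+D_2\sin\theta$, with $D_0=\det(I-w\mathcal A(X^\circ))$. If $D_0=0$, the loop changes sign under $\theta\mapsto\theta+\pi$, and its winding number is odd. Hence $D_0\ne0$, which proves (4).

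Now let $\xi^\top\mathcal A=\lambda\xi^\top$ with $\xi\ne0$. Replacing $\mathcal H$ by $\mathcal HO$, with $O$ real orthogonal, does not change the law of $\mathcal A(G)$. We may therefore assume that the real and imaginary parts of $\xi^\top\mathcal H$ are supported on the first $\min(2,p)$ coordinates.

Set the corresponding rows of $G$ to zero, and call the result $X$. Then $\lambda$ is always an eigenvalue of $\mathcal A(X)$. At most two applications of (4) show that $\operatorname{spr}\mathcal A(X)\le e^{8\eta}$ with positive probability. Thus $|\lambda|\le e^{8\eta}$. ∎

The next lemma uses the conformal mapping idea of gain-margin theory [22].

**Lemma 9.** *If $\operatorname{spr}\mathcal A(X)\le r$ for all real $X$ of rank at most one with $\|X\|\le\tau$, then $\beta(e^\varepsilon r)\le2/(\tau\varepsilon)$.*

*Proof.* Rescale so that $r=1$. For real unit vectors $a,b$, apply (3) with $X=tab^\top$ and $|t|\le\tau$. It shows that $f(w)=\tau b^\top N(w)a$ omits $(-\infty,-1]\cup[1,\infty)$ on the open unit disk.

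The complement of these rays is the conformal image of the disk under $w\mapsto2w/(1+w^2)$. Since $f(0)=0$, the Schwarz lemma gives $|f(w)|\le2|w|/(1-|w|^2)\le1/\varepsilon$ at $|w|=e^{-\varepsilon}$. So the real and imaginary parts of $N(w)$ each have norm at most $1/(\tau\varepsilon)$. ∎

**Proof of Theorem 4(b), first part.** Put $\eta=\varepsilon/32$ and $\tau^2=\frac1{18}\log(1/\delta)$. Let $X$ be real with $\|X\|_F\le\tau$. The law of $X+G$ has density $\exp(\langle X,\cdot\rangle-\|X\|_F^2/2)$ with respect to that of $G$. Hölder's inequality gives
$$\mathbb P(\operatorname{spr}\mathcal A(X+G)>1)\le\delta^{3/4}e^{3\|X\|_F^2/2}\le\delta^{2/3}.$$
For small $c_0$ this is less than $(\eta/2\pi)^2$. Lemma 8, with $\mathcal A(X)$ in place of $\mathcal A$, gives $\operatorname{spr}\mathcal A(X)\le e^{\varepsilon/4}$. In particular $\operatorname{spr}\mathcal A\le e^{\varepsilon/4}$. Lemma 9, with slack $3\varepsilon/4$, now gives $\beta(e^\varepsilon)\le8/(3\tau\varepsilon)$, as required. ∎

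## 5. Necessity: the Frobenius norm

We need a dimension-free lower bound on the expected logarithm of the determinant in terms of its second moment. We obtain one after adding a small complex Gaussian to $G$. Lemma 7 will show that this addition costs little in the decay rate.

Fix $M\in\mathbb C^{q\times p}$. For $v>0$ and real $X$, write
$$F(X)=\det(I-XM),\qquad U(v,X)=\mathbb E|F(X+\sqrt v\,G)|^2>0.$$
If $F(X)\ne0$, put $M_X=M(I-XM)^{-1}$. Then
$$F(X+Y)=F(X)\det(I-YM_X),\qquad U(v,X)=|F(X)|^2\,\Psi(v;M_X).\tag{5}$$
To any matrix $M$ we associate the probability measure $\mu(dy)=e^{-y}\Pi(y)\,dy/\Psi(1;M)$ on $(0,\infty)$.

**Lemma 10.** *For all real $X$ we have $\|\nabla_X\log U(v,X)\|_F\le2/\sqrt v$. Consequently,*
$$\mathbb E\log U(v,G)\ge\log\Psi(1+v;M)-2\log(1+1/v).$$

*Proof.* We have $\nabla U=2\operatorname{Re}\mathbb E[(\overline F\,\nabla F)(X+\sqrt v\,G)]$. The points with $F(X)\ne0$ are dense. By (5) and scaling, it therefore suffices to prove, for every $M$, that
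$$\big\|\mathbb E[\overline{F(G)}\,\nabla F(G)]\big\|_F\le\Psi(1;M).\tag{6}$$

The polynomial $F$ and its derivatives are affine in each entry. Hence the expectation in (6) is unchanged if $G$ is replaced by $Z$. By unitary invariance of $Z$, we may assume that $M=\operatorname{diag}(\sigma_i)$. After discarding variables that do not occur, we may also assume that $M$ is square.

Each monomial of $F$ now has equal row and column index sets. This fails for every monomial of $\partial_{ij}F$ when $i\ne j$. So the off-diagonal entries in (6) vanish.

Moreover $\partial_{ii}F=-\sigma_iF^{(i)}$, where $F^{(i)}$ is the determinant with index $i$ deleted. It consists of the terms of $F$ that do not involve the index $i$. Lemma 5 gives
$$\frac{\mathbb E[\overline F\,\partial_{ii}F]}{\Psi(1;M)}=-\frac{\sigma_i\,\mathbb E|F^{(i)}|^2}{\Psi(1;M)}=-\int\frac{\sigma_i}{1+y\sigma_i^2}\,d\mu.$$
By Jensen's inequality and integration by parts, the sum of the squares of these numbers is at most
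$$\int\sum_i\frac{\sigma_i^2}{1+y\sigma_i^2}\,d\mu=\frac{\int_0^\infty e^{-y}\Pi'(y)\,dy}{\Psi(1;M)}=1-\frac1{\Psi(1;M)}.$$
This proves (6).

Let $G_t$ be a standard matrix Brownian motion. Since $\partial_vU=\frac12\Delta U$, Itô's formula shows that $\log U(1+v-t,G_t)$ has drift
$$-\tfrac12\|\nabla\log U\|_F^2\ge-\frac{2}{1+v-t}.$$
Its martingale part has a bounded integrand. Integrate over $0\le t\le1$ and take expectations. ∎

**Lemma 11.** $\ \mathbb E\log|\det(I-ZM)|^2\ge7\log\Psi(1;M)-6\log\Psi(e;M)-4$.

*Proof.* Call the left side $W$, and again take $M$ square and diagonal. We use the fact that the mean of $\log|f|$ on the unit circle, for a polynomial $f$, is at least the log-modulus of its constant coefficient and at least that of its leading coefficient.

Multiply the rows of $Z$ beyond the $k$th by a common uniform phase, and take the constant coefficient. This reduces the determinant to its leading $k\times k$ block, which involves only the leading block $Z_k$ of $Z$. Then multiply $Z_k$ by a uniform phase and take the leading coefficient. For $0\le k\le\operatorname{rank}M$ we get
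$$W\ge\mathbb E\log|\det Z_k|^2+\sum_{i\le k}\log\sigma_i^2\ge\sum_{i\le k}\log(i\sigma_i^2/2).$$
The last step holds because $|\det Z_k|^2$ is a product of independent Gamma variables of shapes $1,\dots,k$, and $\mathbb E\log\mathrm{Gamma}(i)\ge\log(i/2)$.

Given $y>0$, choose $k=\#\{i:y\sigma_i^2>1\}$.

* For $i\le k$, we have $\log(1+y\sigma_i^2)\le\log(i\sigma_i^2/2)+\log(4y/i)$. Also $\sum_{i\le k}\log(4y/i)=\log((4y)^k/k!)\le4y$.
* For $i>k$, we have $\log(1+y\sigma_i^2)\le2y\sigma_i^2/(1+y\sigma_i^2)$.

Summing gives
$$\log\Pi(y)\le W+4y+2y\,\Pi'(y)/\Pi(y).$$

Integrate against $\mu$, and put $\kappa=\int y\,\Pi'/\Pi\,d\mu$. Integration by parts gives $\int y\,d\mu=\kappa+1$. Convexity of $x\log x$ gives $\int\log\Pi\,d\mu\ge\log\Psi(1;M)$. Hence
$$\log\Psi(1;M)\le W+4+6\kappa.$$
Finally, $\kappa$ is the derivative at $t=0$ of the convex function $t\mapsto\log\Psi(e^t;M)$. So $\kappa\le\log\Psi(e;M)-\log\Psi(1;M)$. ∎

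We now combine the two lemmas. Almost surely $F(G)\ne0$, so Lemma 11 and (5) give
$$\mathbb E_Z\log|F(G+\sqrt v\,Z)|^2\ge7\log U(v,G)-6\log U(ev,G)-4.$$
Take expectations over $G$. Use Lemma 10 for the first term, and Jensen's inequality with $e<3$ for the second. We obtain
$$\mathbb E\log|F(G+\sqrt v\,Z)|^2\ge7\log\Psi(1+v;M)-6\log\Psi(1+3v;M)-14\log(1+1/v)-4.\tag{7}$$

**Proof of Theorem 4(b), second part.** By Section 4, $N$ is holomorphic in $|w|<e^{-\varepsilon/4}$. For $0<s<e^{-\varepsilon/4}$, define
$$\mathcal T(s,v)=\frac1{2\pi}\int_0^{2\pi}\log\Psi\big(v;N(se^{i\phi})\big)\,d\phi\ \ge0.$$

*Step 1: complexification.* Let $0<v\le v_0:=\varepsilon^2/32$. Write $v=2\sinh^2t$, so that $0<t\le\varepsilon/8$. The matrix $\Xi=G+\sqrt v\,Z$ has the law of $G\cosh t+iG'\sinh t$, with $G'$ an independent copy of $G$. This is $G\cos\theta+G'\sin\theta$ at $\theta=it$. For small $c_0$, Lemma 7 with $\eta=\varepsilon/32$ gives
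$$\mathbb P\big(\operatorname{spr}\mathcal A(\Xi)\le e^{\varepsilon/4}\big)\ge1/2.\tag{8}$$

*Step 2: circle means.* Let $\mathcal J$ be the mean of $\log|\det(I-\Xi N(w))|^2$ over $|w|=s$. On the event in (8), this determinant has no zeros in $|w|\le s$, and it equals $1$ at the origin. Hence $\mathcal J=0$ on that event.

By convexity of the exponential and Lemma 5, $\mathbb E\exp(\mathcal J-\mathcal T(s,1+v))\le1$. Using $x\le e^x$ on the complementary event, we conclude that
$$\mathbb E\mathcal J\le\tfrac12\mathcal T(s,1+v)+1.$$
Averaging (7) over the circle gives a lower bound for $\mathbb E\mathcal J$. Comparing the two bounds,
$$\mathcal T(s,1)\le\mathcal T(s,1+v)\le\tfrac{12}{13}\,\mathcal T(s,1+3v)+3\log(1+1/v)+1.\tag{9}$$

*Step 3: trading variance for radius.* Let $\lambda\ge1$ and $\lambda s<e^{-\varepsilon/4}$. Form the vector whose entries are the $k\times k$ minors of $N(w)$ multiplied by $\sqrt{k!}\,(\lambda s/w)^k$, for all $k\ge0$. It is holomorphic because $N(0)=0$. Its squared norm is $\Psi(\lambda^2s^2/|w|^2;N(w))$. The logarithm of this squared norm is subharmonic, so its circle means increase with the radius. Thus
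$$\mathcal T(s,\lambda^2)\le\mathcal T(\lambda s,1).\tag{10}$$

*Step 4: iteration.* We iterate as in the classical growth lemmas of value distribution theory. Put
$$v_j=2^{-j}v_0,\qquad s_0=e^{-\varepsilon/2},\qquad s_{j+1}=s_j\sqrt{1+3v_j}.$$
All $s_j$ are at most $s_0e^{3v_0}<e^{-\varepsilon/4}$. In particular the sequence $\mathcal T(s_j,1)$ is bounded. By (9) and (10),
$$\mathcal T(s_j,1)\le\tfrac{12}{13}\,\mathcal T(s_{j+1},1)+3\log(1+2^j/v_0)+1.$$
Iterating gives $\mathcal T(s_0,1)\le C\log(1/\varepsilon)$.

The function $\log\Psi(1;N(w))$ is nonnegative. It is subharmonic, being the logarithm of the squared norm of a holomorphic vector. Poisson's inequality therefore gives
$$\log\Psi(1;N(w))\le C\varepsilon^{-1}\log(1/\varepsilon)\qquad\text{for }|w|=e^{-\varepsilon}.\tag{11}$$

*Step 5: conclusion.* For any matrix $M$ and any $y\ge0$, monotonicity of $\Pi$ gives $\Psi(1;M)\ge e^{-y}\Pi(y)$. Hence
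$$\log\Psi(1;M)\ge-y+\frac{y\|M\|_F^2}{1+y\|M\|^2}.$$
If $\|M\|_F>1$, take $y=(\|M\|_F-1)/\|M\|^2$. The right side becomes $(\|M\|_F-1)^2/\|M\|^2$. So in all cases
$$\|M\|_F\le1+\|M\|\sqrt{\log\Psi(1;M)}.$$
Apply this to $M=N(w)$ and use (11). This completes the proof of Theorem 4. ∎

## 6. Proofs of the control theorems

**Lemma 12.** *(i) Every controller satisfies $\operatorname{tr}V_r\le\alpha(r)^2$ and $\|V_r\|\le\beta(r)^2$.*

*(ii) The gain $K_r$ satisfies $\alpha(e^{\varepsilon/2}r)^2\le\operatorname{tr}V_r/\varepsilon$ and $\beta(e^{\varepsilon/2}r)^2\le\|V_r\|/\varepsilon$.*

*Proof.* We may assume $\operatorname{spr}\mathcal A<r$, in which case $(\hat A/r,\hat B/r)$ is stabilizable. Write $M(\zeta)=\sum_{t\ge0}\zeta^{-t-1}M_t$. Then $M_ta=S^{-1/2}z_t$, where $z_t$ is the closed-loop trajectory of $\hat\Theta$ from $x_0=Ha$, $\xi_0=0$.

By Parseval's identity, the mean of $M^*M$ over $|\zeta|=r$ is $\sum r^{-2t-2}M_t^\top M_t$. By (2), this matrix dominates $V_r$, with equality for $K_r$. This proves (i).

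For $K_r$ and $|\zeta|=e^{\varepsilon/2}r$, Cauchy–Schwarz gives
$$M(\zeta)^*M(\zeta)\preceq\sum_{t\ge0}e^{-\varepsilon(t+1)}\,V_r\preceq V_r/\varepsilon.$$
This proves (ii). ∎

**Proof of Theorem 1.** For (a), apply Lemma 12(ii) with $r=e^{-\varepsilon}\rho$. The left side of the condition in Theorem 4(a), with slack $\varepsilon/2$, is then at most $C\varepsilon^{-2}\mathcal I_r(\delta)$. This is at most $1$ when $c$ is small.

For (b), Theorem 4(b) and $\log(1/\varepsilon)\le\log(1/\delta)$ give
$$\alpha(e^\varepsilon\rho)^2+\beta(e^\varepsilon\rho)^2\log(1/\delta)\le C\varepsilon^{-3}.$$
Now apply Lemma 12(i). ∎

**Proof of Theorem 2.** Fix $r>\rho$. Choose $\rho<r_0<r_1<r$ with $\varepsilon:=\log(r/r_1)\le1/2$.

Assume (i). There are controllers whose probability of missing rate $r_1$ tends to zero. By Theorem 4(b), they satisfy $\beta(r)\to0$ and $\limsup\alpha(r)\le1$. This gives (ii).

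Assume (ii). Fix $\delta\le c_0\varepsilon^3$, and let $L=C\varepsilon^{-1}\log(1/\delta)$ be as in Theorem 4(a). For large $j$, some controller has $\alpha(r_0)^2+L\beta(r_0)^2\le(r_1/r_0)^2$. Hence $\alpha(r_1)^2+L\beta(r_1)^2\le1$, and Theorem 4(a) gives $\delta_j^*(r)\le\delta$. Since $\delta$ can be arbitrarily small, (i) follows. ∎

**Verification of the example.** The gain $-aI$ has $\alpha(r)^2=(1+a^2)/(\tau r^2)$ and $\beta(r)^2=\alpha(r)^2/n$.

Conversely, let $r<2$, and take any controller with $\alpha(r)<\infty$. Evaluate $[(\zeta-a)I,\ -I]\,\Phi=I$ at $\zeta_0=a+1/a$, which has modulus at least $2$. This gives $\|\Phi(\zeta_0)\|_F^2\ge n/(1+a^{-2})$. Therefore
$$\alpha(r)^2\ge\frac{\zeta_0^2}{r^2}\,\alpha(|\zeta_0|)^2\ge\frac{1+a^2}{\tau r^2}.$$
Theorem 2, applied also to subsequences, gives the stated threshold. ∎

**Proof of Theorem 3(a).** Put $R=\Gamma^{-1/2}$. Let $\varphi(X)$ be the probability that the controller returned *when the true system is $\Theta$* misses rate $\rho$ on $\Theta+HXR$.

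We use a standard change of measure, as in [13]. The relative entropy of the law of the experiment under $\Theta$, with respect to its law under $\Theta+HXR$, is
$$\tfrac12\,\mathbb E_\Theta\sum_t\|XRz_t\|^2\le\tfrac12\|X\|_F^2.$$
If $\Theta+HXR\in\mathcal U$, the data processing inequality gives $\varphi\log(\varphi/(e\delta))\le\frac12\|X\|_F^2$. Hence
$$\varphi(X)\le e\sqrt\delta+\frac{\|X\|_F^2}{\log(1/\delta)}.\tag{12}$$
Outside $\mathcal U$ this bound is trivial.

Next we choose a random $X$ adapted to the hardest trajectory. Let $r=e^\varepsilon\rho$ and $J=\|V_r\|$. This is finite because the learner succeeds at $\Theta$, and we may assume $J>0$. Let $a$ be a unit top eigenvector of $V_r$, and let $z_t^\star$ be the optimal trajectory from $Ha$. Put
$$y_t=r^{-t-1}Rz_t^\star,\qquad Q=J^{-1}\sum_ty_ty_t^\top.$$
Then $\operatorname{tr}Q=1$. Set $\delta_1=c_0(\varepsilon/2)^3$ and $s^2=\frac12\delta_1\log(1/\delta)$. Take
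$$X=s\,a\,g^\top Q^{1/2},\qquad g\sim N(0,I_d).$$

Since $\mathbb E\|X\|_F^2=s^2$ and $\delta\le c\varepsilon^6$, (12) gives $\mathbb E\varphi(X)\le\delta_1$. By Fubini's theorem, one fixed controller achieves rate $\rho$ on $\Theta+(Ha)g^\top(sQ^{1/2}R)$ with probability at least $1-\delta_1$.

Apply Theorem 4(b) with slack $\varepsilon/2$. This controller achieves rate $r_1=e^{\varepsilon/2}\rho$ on $\Theta$. By Parseval's identity, its trajectory $z_t$ from $x_0=Ha$, $\xi_0=0$ satisfies
$$s^2\sum_tr_1^{-2t-2}\|Q^{1/2}Rz_t\|^2\le C\varepsilon^{-2}.$$

The trajectories of finite cost from $Ha$ form an affine space containing $z$ and $z^\star$. Optimality of $z^\star$ therefore gives $J=\sum_tr^{-t-1}\langle y_t,Rz_t\rangle$. Since $y_ty_t^\top\preceq JQ$ and $\sum_t(r_1/r)^{2t+2}\le1/\varepsilon$,
$$J\le\sqrt J\sum_tr^{-t-1}\|Q^{1/2}Rz_t\|\le\sqrt J\,\big(C\varepsilon^{-3}s^{-2}\big)^{1/2}.$$
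Thus $J\log(1/\delta)\le C\varepsilon^{-6}$. ∎

**Proof of Theorem 3(b).** We use the small-gain principle. If $\|X\|\beta(r)\le1/2$, then $\operatorname{spr}\mathcal A(X)<r$ by (3). The perturbed transfer matrix $M(I-XM)^{-1}$ then has norm at most $2\beta(r)$ on $|\zeta|=r$.

Let the true system be $\Theta'=\Theta+HXR\in\mathcal U$. The least-squares estimate is $\hat\Theta=\Theta'+HGR$. With probability at least $1-\delta$, we have $\|G\|\le\sqrt n+\sqrt d+\sqrt{2\log(1/\delta)}$ [23]. On this event $\|X\|+\|G\|\le b$, where $b^2=C(d+\log(1/\delta))$.

Let $J=\|V_{e^{-\varepsilon}\rho}\|$ and $r_1=e^{-\varepsilon/2}\rho$. For small $c$, the hypothesis gives $16b^2J\le\varepsilon^2$. By Lemma 12(ii), the optimal gain for $\Theta$ at rate $e^{-\varepsilon}\rho$ has $\beta(r_1)^2\le J/\varepsilon$. By the small-gain principle, the same gain has $\beta(r_1)^2\le4J/\varepsilon$ on $\hat\Theta$.

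Now apply both parts of Lemma 12 at $\hat\Theta$. The gain $K_{r_1}$ for $\hat\Theta$ exists and has $\beta(\rho)^2\le4J/\varepsilon^2$. By the small-gain principle again, it achieves rate $\rho$ on $\Theta'=\hat\Theta-HGR$. ∎

## 7. Remarks and limitations

**The cost of confidence sets.** A centered ball in operator or Frobenius norm that contains $G$ with probability at least $1/2$ has radius at least $c\sqrt d$. By Lemmas 9 and 12, achieving rate $\rho$ on the whole corresponding set of systems requires $d\,\|V_{e^\varepsilon\rho}\|\le C\varepsilon^{-2}$. This holds even without a common Lyapunov function. When one eigenvalue dominates the trace of $V_r$, the quantity $d\,\|V_r\|$ exceeds $\mathcal I_r(\delta)$ by a factor of order $d/\log(1/\delta)$.

**The slack in Theorem 1 cannot be dropped.** For (a), take the scalar system $\hat A=1-\eta$, $\hat B=0$, $H=1$, $S=\eta^{-2}I$. As $\eta\to0$ we have $V_1\le\eta\to0$. Yet the gain $K_1=0$ fails to stabilize with probability at least $\mathbb P(N(0,1)\ge1)$.

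For (b), take a system without input, with $\hat A=\begin{bmatrix}0&-a\\1&0\end{bmatrix}$, $0<a<1$, $H=(1,0)^\top$ and $S^{-1/2}=\operatorname{diag}(\sigma,\sigma')$. For a fixed small $\sigma$ and $\sigma'\ll1-a$, it is stable with probability at least $1-\delta$. Yet $V_1\ge\sigma^2/(1-a^2)\to\infty$ as $a\to1$.

**What remains open.** The constants and the powers of $\varepsilon$ are not optimized. The noise is Gaussian with known covariance, and the deployed controller is linear and time-invariant. In the prior-free Theorem 3, a gap of order $1+d/\log(1/\delta)$ remains, and the upper bound is proved only for regressors fixed in advance.
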